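# On efficient estimation in causal graphs with hidden variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tangent space of the model that a directed acyclic graph with hidden variables induces on its observed variables. The graph is arbitrary, and the observed variables may be discrete or continuous, with a density bounded away from zero and infinity. We treat each Verma constraint as a dimension reduction statement about a statistical functional. The Riesz representations of these functionals add up to the whole orthogonal complement of the tangent space of the nested Markov model. We then show that the hidden variable model has the same tangent space whenever the conditional densities of the observed variables given their parents are bounded below. Under a smoothness condition, the two models coincide locally. This extends the completeness theorem of Evans beyond finite state spaces. Finally, we derive the efficiency bound for every identified mean effect of a discrete treatment on a bounded outcome, and construct a one-step estimator that attains it.

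**Key words and phrases.** Efficient influence function, latent variable, nested Markov model, projection, Riesz representation, tangent space, Verma constraint.

## 1. Introduction

This paper has two aims. One is to find the tangent space of the nested Markov model of an arbitrary graph. The other is to show that a causal model with hidden variables carries no further first-order information, whether the observed variables are discrete or continuous.

When all variables of a directed acyclic graph are observed, the density is a product of freely varying conditional densities. The tangent space is then an orthogonal sum, and efficient influence functions are obtained by taking conditional expectations; see Rotnitzky and Smucler (2020). Hidden variables destroy this structure. Consider the graph

$$X_1\to X_2\to X_3\to X_4,\qquad X_1\to X_3,\qquad X_2\leftarrow U\to X_4,$$

with $U$ hidden. It implies no conditional independence among the observed variables. Nevertheless,

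$$\int p(x_4\mid x_1,x_2,x_3)\,p(x_2\mid x_1)\,dx_2\quad\text{does not depend on }x_1. \tag{1}$$

Restrictions of this kind go back to Robins (1986) and Verma and Pearl (1990), and are called Verma constraints. Tian and Pearl (2002) gave an algorithm that lists them together with the conditional independences. The model defined by this list is the nested Markov model of Richardson, Evans, Robins and Shpitser (2023). For finite state spaces, Evans and Richardson (2019) parameterized it smoothly. In the same setting, Evans (2018) proved that it has the same dimension as the hidden variable model, so that the list of equality constraints is complete.

For general state spaces the theory is partial. Jung, Tian and Bareinboim (2021) derived influence functions for all identified effects, but an influence function need not be efficient when the model is constrained. Bhattacharya, Nabi and Shpitser (2022) found the tangent space for saturated models and for "mb-shielded" graphs, whose constraints reduce to those of a fully observed graph. They left the general case open. Liu, Shahn, Robins and Rotnitzky (2021) studied the efficiency gained from a no-direct-effect restriction, and Phung and Shpitser (2026) considered models defined by ordinary conditional independence. Nabi, Guo and Liu (2026) treated a single Verma constraint, and obtained a subspace of the orthogonal complement when there are several.

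Two difficulties remain. The tangent space of an intersection of models can be smaller than the intersection of their tangent spaces, so constraints cannot simply be handled one at a time. Also, with continuous variables the hidden variable model might obey constraints that are not on the list, and counting dimensions cannot rule this out.

Our starting point is an idea of Luo, Li and Yin (2014). They studied the restriction that a statistical functional of a conditional density depends on the predictor only through a reduced predictor. They showed that the orthogonal complement of the tangent space consists of the Riesz representation of the functional's derivative, multiplied by functions centered given the reduced predictor. Relation (1) is a restriction of this type, and every constraint of Tian and Pearl has a similar form.

The first goal is to carry that description over to all the constraints of a graph at once. Theorem 2 shows that the corresponding Riesz representations exhaust the orthogonal complement for the nested Markov model, and that their sum is closed.

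The second goal is to pass to the hidden variable model itself. Theorem 3 shows that it has the same tangent space at every point satisfying a positivity condition. Theorem 4 shows that near a smooth point of this kind the two models are the same set. These results give the efficiency bound for an arbitrary graph, and an estimator that attains it.

Section 2 introduces the two models. Section 3 sets up the semiparametric problem and constructs coordinates. Section 4 derives the tangent space, and Section 5 treats the hidden variables. Section 6 gives the efficient influence function, Section 7 the estimator, and Section 8 some closing remarks.

We use the following notation. The observed variables are indexed by $V=\{1,\dots,N\}$, with parents numbered before their children. For $A\subseteq V$ we write $A_{>v}=\{w\in A:w>v\}$, and similarly $A_{\ge v}$ and $A_{\le v}$. The variable $X_v$ takes values in a probability space $(\Omega_v,\mu_v)$ that has a set of measure strictly between 0 and 1. Densities and the norms $\|\cdot\|_r$ refer to the product measure $\mu$. The symbol $\mu_Bf$ denotes $f$ with the coordinates in $B$ integrated out. Thus $f$ is a function of $x_B$ exactly when $\mu_vf=f$ for all $v\notin B$. A function is called *positive* if it is bounded away from zero and infinity, and $\mathscr P$ is the set of positive densities.

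## 2. Dimension reduction for the kernels of a graph

The state spaces of the hidden variables are unrestricted. There is then no loss of generality in taking them to be independent and parentless [Evans (2016)]. Let $\mathrm{pa}(v)\subseteq V$ be the observed parents of $v$, and let $U^{(v)}$ collect its hidden parents. Given conditional densities $K_v$ and laws for the hidden variables, put

$$Q_A(x)=E\prod_{v\in A}K_v\big(x_v\mid x_{\mathrm{pa}(v)},U^{(v)}\big),\qquad A\subseteq V, \tag{2}$$

where the expectation is over the hidden variables. The *hidden variable model* $\mathscr M$ consists of all $p\in\mathscr P$ of the form $p=Q_V$.

Join two observed vertices by a bidirected edge if they share a hidden parent. A set $A$ is *connected* if it is connected by the bidirected edges within it. The connected components of $A$ are its *districts*. A vertex of $A$ with no child in $A$ is a *leaf* of $A$, and $L(A)$ is the set of leaves. Let $\mathrm{fa}(A)$ be $A$ together with its observed parents.

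A *kernel on $A$* is a positive function $k$ of $x$ with $\mu_Ak=1$. Two operations turn it into a kernel on a subset of $A$:

$$k\mapsto\mu_vk\quad\text{on }A\setminus\{v\},\qquad v\in L(A); \tag{3}$$

$$k\mapsto\prod_{v\in D}\frac{\mu_{A_{>v}}k}{\mu_{A_{\ge v}}k}\quad\text{on }D,\qquad D\text{ a district of }A. \tag{4}$$

To see that (4) is a kernel, integrate its factors in decreasing order of $v$. The kernels (4) for the various districts multiply to $k$. In particular, (4) changes nothing when $A$ is connected.

A *chain* $\gamma$ from $A$ is a possibly empty sequence of these operations, each of which strictly shrinks the set. There are finitely many chains. We write $A_\gamma$ for the final set and $k_\gamma$ for the final kernel. When the chain starts from a density $p$ on $V$, we write $k_\gamma[p]$.

**Definition 1.** A kernel $k$ on $A$ is *nested* if

$$k_\gamma\text{ is a function of }x_{\mathrm{fa}(A_\gamma)}\text{ for every chain }\gamma\text{ from }A. \tag{5}$$

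The *nested Markov model* $\mathscr N$ consists of the densities in $\mathscr P$ that are nested on $V$.

This is the recursive form of the nested Markov property; see Evans and Richardson (2019). Each statement in (5) says that a functional of $p$ depends on $x$ only through a reduced set of coordinates.

**Example 1.** In the graph of the Introduction, pass from $V$ to the district $\{2,4\}$. The resulting kernel is $p(x_2\mid x_1)p(x_4\mid x_1,x_2,x_3)$. Now delete 2, which is a leaf of $\{2,4\}$. Since $\mathrm{fa}(\{4\})=\{3,4\}$, statement (5) for this chain is (1).

A set is *reachable* if it ends a chain from $V$. It is *intrinsic* if it is also nonempty and connected. A family $(q_A)$ of bounded functions indexed by the reachable sets is *coherent* if:

- (C1) $q_A$ is a function of $x_{\mathrm{fa}(A)}$;
- (C2) $\mu_vq_A=q_{A\setminus\{v\}}$ for $v\in L(A)$;
- (C3) $q_A=\prod_Dq_D$, the product being over the districts of $A$; in particular, $q_\emptyset=1$.

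The next two facts are essentially due to Tian and Pearl (2002) and Richardson et al. (2023). We prove them because Section 4 needs them in a larger algebra than $L_\infty(\mu)$. The proofs use only these rules:

- (A1) the $\mu_v$ are commuting linear projections on a commutative algebra, and $\mu_v1=1$;
- (A2) $\mu_v(fg)=f\mu_vg$ whenever $\mu_vf=f$;
- (A3) products, reciprocals and partial integrals of positive elements are positive.

**Lemma 1.** *For each district $D$ of $A$, let $r_D$ be a kernel on $D$. Suppose $r_{D,w}=\mu_{D_{>w}}r_D$ is a function of $x_{\mathrm{fa}(D_{\le w})}$ for every $w$. Then operation (4), applied to $k=\prod_Dr_D$, returns $r_D$.*

**Proof.** If $w\notin D$, then $w\notin\mathrm{fa}(D_{\le w})$. So for $w\in A$, only the factor of $\prod_Dr_{D,w}$ whose district contains $w$ involves $x_w$. Downward induction on $w$ gives $\mu_{A_{>w}}k=\prod_Dr_{D,w}$. The factor for $w\in D$ in (4) is therefore $r_{D,w}/r_{D,w-1}$, and these factors telescope to $r_D$. ∎

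**Proposition 1.** *A positive density $p$ is nested if and only if there is a coherent family of positive functions with $q_V=p$. In that case $k_\gamma[p]=q_{A_\gamma}$ for every chain $\gamma$.*

**Proof.** Suppose such a family exists. The largest vertex of a set is a leaf, so $\mu_{D_{>w}}q_D=q_{D_{\le w}}$. By (C2) and Lemma 1, each operation takes a member of the family to the corresponding member. Hence $k_\gamma[p]=q_{A_\gamma}$, and (C1) gives (5).

For the converse it suffices to show that, when $k$ is nested on $A$, the kernel $k_\gamma$ depends only on $A_\gamma$. Properties (C1)–(C3) then follow at once. A kernel is the product of its district kernels, so we may assume that $S=A_\gamma$ is nonempty and connected.

First note that if a chain leads from $A$ to $S$ and $S\subseteq B\subseteq A$, then a chain leads from $B$ to $S$. Indeed, follow the given chain. When it deletes a leaf, delete that vertex if it is present. When it passes to a district, pass to the district containing $S$.

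We now use induction on $|A|$. The case $S=A$ is trivial. Otherwise, by the induction hypothesis, $k_\gamma$ depends only on $S$ and the first operation. It is enough to continue any two first operations to a common set containing $S$, with a common kernel.

Two different districts cannot both contain $S$, and two leaf deletions commute. In the remaining case, one operation deletes a leaf $v$ and the other passes to a district. Write $k=\prod_Dk_D$ as the product of its district kernels. By (5), only the factor whose district contains $v$ involves $x_v$. Delete $v$ from that factor, and split the result into its district kernels. This expresses $\mu_vk$ as a product of nested kernels, one on each district of $A\setminus\{v\}$. By Lemma 1, they are the kernels that (4) produces from $\mu_vk$. Thus the two routes give the same kernel on the district of $A\setminus\{v\}$ containing $S$. ∎

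The functions (2) satisfy the identities (C1)–(C3), the last because different districts have no hidden parent in common. By Tonelli's theorem, the computation in Lemma 1 also applies to nonnegative factors with a positive product. Induction along a chain therefore gives

$$k_\gamma[p]=Q_{A_\gamma}\qquad\text{whenever }p=Q_V\in\mathscr P. \tag{6}$$

In particular, $\mathscr M\subseteq\mathscr N$.

## 3. Semiparametric formulation and coordinates

Fix $p\in\mathscr N$, and let $L_2^0(p)$ be the space of square integrable functions with mean zero under $p$. A *curve* through $p$ is a family of densities $p_t$, defined for $t$ near 0 and uniformly bounded away from zero and infinity, such that

$$(p_t-p)/t\to ps\quad\text{in }L_2(\mu).$$

Under these bounds, this is differentiability in quadratic mean with score $s\in L_2^0(p)$. The tangent space $\mathscr T_{\mathscr N}$ is the closed span of the scores of curves in $\mathscr N$. For $p\in\mathscr M$, define $\mathscr T_{\mathscr M}$ in the same way.

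Call a map of $p$ *rational* if it is built from $p$ and constants by finitely many linear combinations, products, partial integrations and reciprocals. Reciprocals may be taken only of quantities built from $p$ without linear combinations. Each $k_\gamma$ is rational. We write $f_p'$ and $f_p''$ for the derivatives of $f$ in $L_\infty(\mu)$.

**Lemma 2.** *Let $f$ be rational and $b>1$. There is a constant $C$ such that, whenever $1/b\le p\le b$,*

$$\|f_p'u\|_r\le C\|u\|_r\quad(r=1,2,\infty),\qquad \|f_p''(u,w)\|_1\le C\|u\|_2\|w\|_2 .$$

*Thus $f_p'$ extends to $L_2(\mu)$. Along a curve with score $s$, we have $\{f(p_t)-f(p)\}/t\to f_p'(ps)$ in $L_2(\mu)$.*

**Proof.** Use induction on the number of operations. All intermediate quantities are bounded, and all denominators are bounded below, in terms of $b$. Partial integration contracts each norm. The inequalities therefore follow from the product and quotient rules, with the Cauchy–Schwarz inequality for products of two first derivatives.

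For the last assertion, apply the same rules to difference quotients. Here we use that $u_tg_t\to ug$ in $L_2$ if $u_t\to u$ in $L_2$ and the uniformly bounded $g_t$ converge to $g$ in measure. ∎

We next construct coordinates for $\mathscr N$. They are an analysis of variance version of the Möbius parameters of Evans and Richardson (2019). For an intrinsic set $S$, let

$$\Pi_S=\mu_{V\setminus\mathrm{fa}(S)}\prod_{v\in L(S)}(I-\mu_v),\qquad \Theta_S=\Pi_SL_\infty(\mu),\qquad \overline\Theta_S=\Pi_SL_2(\mu).$$

Thus $\Pi_S$ is the orthogonal projection onto the functions of $x_{\mathrm{fa}(S)}$ that integrate to zero in each leaf of $S$.

Given $\theta=(\theta_S)\in\prod_S\Theta_S$, define $q_A$ by recursion on $|A|$. Use (C3) if $A$ is empty or disconnected, and otherwise put

$$q_S=\theta_S-\sum_{\emptyset\ne B\subseteq L(S)}(-1)^{|B|}q_{S\setminus B}. \tag{7}$$

Let $\Phi(\theta)=q_V$, which is a polynomial in the $\theta_S$. In the other direction, fix a chain $\gamma(S)$ from $V$ to each intrinsic set, and let $\theta_S(p)=\Pi_Sk_{\gamma(S)}[p]$.

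**Theorem 1.** *The recursion produces a coherent family for every $\theta$. If $p\in\mathscr N$, then*

$$p=\Phi(\theta(p)), \tag{8}$$

*and $\Phi(\theta)\in\mathscr N$ for all $\theta$ sufficiently close to $\theta(p)$ in the supremum norm.*

**Proof.** Properties (C1) and (C3) are clear. We prove (C2) by induction on $|A|$. Suppose $A$ is disconnected and its leaf $v$ lies in the district $D$. Only $q_D$ involves $x_v$, so

$$\mu_vq_A=q_{D\setminus\{v\}}\prod_{D'\ne D}q_{D'}=q_{A\setminus\{v\}}.$$

Next let $S$ be intrinsic and $v\in L(S)$, and apply $\mu_v$ to (7). The term $\theta_S$ vanishes. Terms with $v\in B$ are unchanged, because $v\notin\mathrm{fa}(S\setminus B)$. For $v\notin B$, the function $q_{S\setminus B}$ becomes $q_{S\setminus(B\cup\{v\})}$, and this term cancels the term for $B\cup\{v\}$. Only $q_{S\setminus\{v\}}$ remains.

If $p\in\mathscr N$, let $(q_A)$ be the family in Proposition 1. By (C1) and (C2),

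$$\theta_S(p)=\Pi_Sq_S=\sum_{B\subseteq L(S)}(-1)^{|B|}q_{S\setminus B}.$$

So this family solves the recursion, which proves (8). For nearby $\theta$ all the $q_A$ remain positive, and Proposition 1 gives $\Phi(\theta)\in\mathscr N$. ∎

The proof of (8) also uses only (A1)–(A3).

## 4. Tangent space and its orthogonal complement

We first compute the Riesz representations of the functionals in (5). Let a chain $\gamma$ pass through the sets $V=A^0,\dots,A^r$ with kernels $p=k_0,\dots,k_r$. Each $k_i$ is a probability density with respect to $\mu$, and we denote its expectation by $E_i$. If the operation applied to $k_i$ deletes $v$, let $P_ig=E_i(g\mid X_{V\setminus\{v\}})$. If it passes to the district $D$, let

$$P_ig=\sum_{v\in D}\Big\{E_i\big(g\mid X_{V\setminus A^i_{>v}}\big)-E_i\big(g\mid X_{V\setminus A^i_{\ge v}}\big)\Big\}.$$

In both cases $P_i$ is an orthogonal projection in $L_2(k_i)$. Differentiating the logarithms of (3) and (4) shows that if $k_i$ has score $s_i$, then $k_{i+1}$ has score $P_is_i$.

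For $h\in L_2(\mu)$, define

$$g_r=h,\qquad g_i=P_i(g_{i+1}k_{i+1}/k_i),\qquad \tau_\gamma(h)=g_0-E_0g_0 .$$

Since $P_i$ is self-adjoint, $E_{i+1}(g_{i+1}s_{i+1})=E_i(g_is_i)$. Consequently,

$$\int h\,(k_\gamma)_p'(ps)\,d\mu=E\{\tau_\gamma(h)s\},\qquad s\in L_2^0(p). \tag{9}$$

Let

$$\mathscr U_\gamma=\big\{\tau_\gamma\big(h-\mu_{V\setminus\mathrm{fa}(A_\gamma)}h\big):h\in L_2(\mu)\big\}.$$

We also need two operators on $L_2^0(p)$, both bounded by Lemma 2:

$$\Gamma s=\Big((I-\mu_{V\setminus\mathrm{fa}(A_\gamma)})(k_\gamma)_p'(ps)\Big)_\gamma,\qquad Rs=\frac{(\Phi\circ\theta)_p'(ps)}{p}.$$

The first takes values in a finite direct sum of copies of $L_2(\mu)$ and linearizes the constraints. The second maps into $L_2^0(p)$, because $\Phi(\theta)$ always integrates to 1.

**Theorem 2.** *At every $p\in\mathscr N$, the operator $R$ is idempotent, and*

$$\mathscr T_{\mathscr N}=\ker\Gamma=\operatorname{ran}R,\qquad \mathscr T_{\mathscr N}^\perp=\sum_\gamma\mathscr U_\gamma .$$

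*In particular, the sum on the right is closed.*

**Proof.** Differentiating (5) along a curve gives $\mathscr T_{\mathscr N}\subseteq\ker\Gamma$. If $s$ is bounded, then $\dot\theta=\theta_p'(ps)$ belongs to $\prod_S\Theta_S$. By Theorem 1, $\Phi(\theta(p)+t\dot\theta)$ is a curve in $\mathscr N$, and its score is $Rs$. By continuity, $\operatorname{ran}R\subseteq\mathscr T_{\mathscr N}$.

We claim that, for every bounded sequence $(s_j)$ in $L_2^0(p)$,

$$\Gamma s_j\to0\quad\text{implies}\quad s_j-Rs_j\to0. \tag{10}$$

Let $\mathbb L$ be the space of bounded sequences in $L_2(\mu)$, with two sequences identified if their difference tends to zero. Consider the commutative algebra of expressions $f+\varepsilon u$, where $f\in L_\infty(\mu)$ and $u\in\mathbb L$, with product

$$(f+\varepsilon u)(g+\varepsilon w)=fg+\varepsilon(fw+gu).$$

Let $\mu_v$ act term by term. Call $f+\varepsilon u$ positive if $f$ is positive; its reciprocal is then $1/f-\varepsilon u/f^2$. Rules (A1) and (A3) are immediate. Rule (A2) holds because an element $u$ with $\mu_vu=u$ is represented by the sequence $(\mu_vu_j)$, whose terms do not involve $x_v$.

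Put $\tilde p=p+\varepsilon(ps_j)_j$. This is a positive element with $\mu_V\tilde p=1$, and every rational map satisfies

$$f(\tilde p)=f(p)+\varepsilon\big(f_p'(ps_j)\big)_j .$$

Since $p\in\mathscr N$ and $\Gamma s_j\to0$, the element $\tilde p$ satisfies (5) exactly. Proposition 1 and identity (8) hold in this algebra, so $\tilde p=\Phi(\theta(\tilde p))$. Comparing the coefficients of $\varepsilon$ proves (10).

Taking a constant sequence in (10) shows that $Rs=s$ on $\ker\Gamma$. Hence the three spaces coincide and $R^2=R$.

If $s\perp\mathscr T_{\mathscr N}$, then $\|s-Rs\|\ge\|s\|$ in $L_2(p)$. So (10) also shows that $\Gamma$ is bounded below on $(\ker\Gamma)^\perp$, and therefore has closed range. By the closed range theorem, $\operatorname{ran}\Gamma^*=(\ker\Gamma)^\perp$. Finally, $\operatorname{ran}\Gamma^*=\sum_\gamma\mathscr U_\gamma$ by (9). ∎

**Example 2.** For the chain in Example 1, let $w=1/\{p(x_1)p(x_3\mid x_1,x_2)\}$. The recursion shows that $\mathscr U_\gamma$ consists of the functions

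$$wh-E(wh\mid X_1,X_2,X_3)+E(wh\mid X_1,X_2)-E(wh\mid X_1),$$

where $h=h(x_1,x_3,x_4)$ and $\mu_1h=0$. When $h=a(x_1)b(x_3,x_4)$, this is the centered function $a(X_1)/p(X_1)$ times a Riesz representation centered given $X_1$. That is the form found by Luo, Li and Yin (2014).

## 5. Effect of the hidden variables

The model $\mathscr M$ is in general smaller than $\mathscr N$, so its tangent space could be smaller too. We show that this does not happen under the following condition.

**Assumption 1.** The density $p\in\mathscr M$ has a representation (2) in which $K_v\ge c>0$ for all $v\in V$.

Nothing is assumed about the laws of the hidden variables. Under Assumption 1 every $Q_A$ is positive, since $c^{|A|}\le Q_A\le c^{|A|-N}p$.

The next lemma passes random signs along a spanning tree. Evans (2018) used related perturbations at the uniform distribution on a finite space. The version here is exact, and applies at every point satisfying Assumption 1.

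**Lemma 3.** *Suppose Assumption 1 holds and $S$ is intrinsic. Let $\phi=\sum_j\prod_{v\in S}f_{vj}$ be a finite or countable sum in which $f_{vj}$ is a function of $(x_v,x_{\mathrm{pa}(v)})$,*

$$\mu_vf_{vj}=0\qquad\text{and}\qquad\sum_j\sup|f_{vj}|\le c/2 .$$

*Then there is a representation (2), with all conditional densities at least $c/2$, whose functions are*

$$\widetilde Q_A=Q_A+1(S\subseteq A)\,\phi\,Q_{A\setminus S},\qquad A\subseteq V. \tag{11}$$

**Proof.** Choose a spanning tree of bidirected edges on $S$. For each edge $e$ and index $j$, take a uniform random sign $\xi_{ej}$, independently of each other and of the hidden variables. Append $(\xi_{ej})_j$ to a hidden parent shared by the endpoints of $e$. The enlarged hidden variables are still independent. For $v\in S$, replace $K_v$ by

$$\widetilde K_v=K_v+\sum_jf_{vj}\prod_{e\ni v}\xi_{ej}.$$

This is a conditional density, is at least $c/2$, and involves only parents of $v$.

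Expand $\prod_{v\in A}\widetilde K_v$. A term is specified by the set $B\subseteq A\cap S$ on which the perturbation is chosen, and by indices $j_v$ for $v\in B$. Its average over the signs vanishes unless every sign that occurs does so twice. This requires each edge meeting $B$ to have both endpoints in $B$, with equal indices. Since the tree is connected, either $B=\emptyset$, or $B=S$ and all the indices agree. These two cases give (11). ∎

Call $\phi\in\Theta_S$ *elementary* if $\phi=\prod_{w\in\mathrm{fa}(S)}g_w(x_w)$, where the $g_w$ are bounded and $\mu_vg_v=0$ for $v\in L(S)$. The projection $\Pi_S$ takes products of bounded univariate functions to elementary functions. Hence the elementary functions span a dense subspace of $\overline\Theta_S$.

Every elementary function has the product form used in Lemma 3. To see this, note that each $w\in\mathrm{fa}(S)\setminus L(S)$ has a child in $S$; choose one and call it $\mathrm{ch}(w)$. For $v\in S\setminus L(S)$, fix a two-valued function $\chi_v(x_v)$ that has mean zero and never vanishes. Put $\chi_v=g_v$ for $v\in L(S)$, and $\chi_w=1$ for $w\notin S$. Then

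$$\phi=\prod_{v\in S}f_v,\qquad f_v=\chi_v(x_v)\prod_{w:\,\mathrm{ch}(w)=v}\frac{g_w(x_w)}{\chi_w(x_w)}. \tag{12}$$

Each $f_v$ is a bounded function of $(x_v,x_{\mathrm{pa}(v)})$ with $\mu_vf_v=0$.

**Theorem 3.** *Under Assumption 1,*

$$\mathscr T_{\mathscr M}=\mathscr T_{\mathscr N}=\Big\{\frac1p\sum_{S\text{ intrinsic}}\phi_S\,Q_{V\setminus S}:\ \phi_S\in\overline\Theta_S\Big\}.$$

*The $\phi_S$ in this representation are unique. The scores of curves in $\mathscr M$ contain a dense linear subspace of the tangent space.*

**Proof.** Write $\Lambda\phi=p^{-1}\sum_S\phi_SQ_{V\setminus S}$, which defines a bounded operator on $\prod_S\overline\Theta_S$.

First let each $\phi_S$ be a finite sum of elementary functions. For small $|t|$, Lemma 3 applies to $t\phi_S$: multiply each factor in (12) by $|t|^{1/|S|}$, and one of them by the sign of $t$. Apply the lemma once for each $S$, in succession. The resulting functions $Q_A(t)$ are polynomials in $t$ with bounded coefficients, and

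$$Q_A(t)=Q_A+t\sum_{S\subseteq A}\phi_SQ_{A\setminus S}+O(t^2).$$

Thus $p_t=Q_V(t)$ is a curve in $\mathscr M$ with score $\Lambda\phi$. By (6), $\theta_S(p_t)=\Pi_SQ_S(t)$. Differentiating gives

$$(\theta_S)_p'(p\Lambda\phi)=\phi_S+\sum_{S'\subsetneq S}\Pi_S\big(\phi_{S'}Q_{S\setminus S'}\big). \tag{13}$$

By continuity, (13) holds for all $\phi\in\prod_S\overline\Theta_S$, and

$$\operatorname{ran}\Lambda\subseteq\mathscr T_{\mathscr M}\subseteq\mathscr T_{\mathscr N}.$$

Now take $s\in\mathscr T_{\mathscr N}$. The right side of (13) is triangular with respect to inclusion, with the identity on the diagonal. Solving in order of increasing $|S|$, we find a unique $\phi$ with $\theta_p'(p\Lambda\phi)=\theta_p'(ps)$. By the chain rule, $R\Lambda\phi=Rs$. Since $R$ is the identity on $\mathscr T_{\mathscr N}$, we get $\Lambda\phi=s$. This proves the equalities and the uniqueness. The scores constructed in the second paragraph form the required dense subspace. ∎

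**Corollary 1.** *Suppose Assumption 1 holds. Let a real functional vanish on $\mathscr M$ and have derivative $E(\tau s)$ along every curve through $p$ with score $s$, where $\tau\in L_2^0(p)$. Then $\tau\in\sum_\gamma\mathscr U_\gamma$.*

This follows directly from Theorems 2 and 3. It says that, to first order, every differentiable equality constraint is a combination of the constraints (5). For smooth densities the conclusion holds exactly.

**Theorem 4.** *Suppose each $\Omega_v$ is a finite set or a closed cube, with the uniform law. Let $d$ be the total dimension of the cubes, and let $m>dN$ be an integer. Suppose Assumption 1 holds and every $Q_A$ is of class $C^m$ in the continuous coordinates. Then there is a $\delta>0$ such that*

$$\{\tilde p\in\mathscr M:\|\tilde p-p\|_{C^m}<\delta\}=\{\tilde p\in\mathscr N:\|\tilde p-p\|_{C^m}<\delta\}.$$

**Proof.** Let $\phi\in\Theta_S\cap C^m$. Extend it to a periodic function on a larger cube, with $C^m$ norm at most $C\|\phi\|_{C^m}$. Expand the extension in products of sines, cosines and indicators of the discrete values. The coefficients at frequency $\nu$ are at most $C\|\phi\|_{C^m}(1+|\nu|)^{-m}$.

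Applying $\Pi_S$ term by term gives $\phi=\sum_ja_je_j$, where the $e_j$ are elementary with uniformly bounded factors. Since $m/|S|>d$,

$$\sum_j|a_j|^{1/|S|}\le C\|\phi\|_{C^m}^{1/|S|}.$$

Divide $|a_j|$ equally among the factors in (12), and give its sign to one of them. This shows that Lemma 3 applies to every $\phi\in\Theta_S$ of sufficiently small $C^m$ norm.

Let $\tilde p\in\mathscr N$ with $\|\tilde p-p\|_{C^m}<\delta$. Products, reciprocals of positive functions and partial integrals are locally Lipschitz in $C^m$. Hence $\theta_S(\tilde p)-\theta_S(p)=O(\delta)$ in that norm.

Go through the intrinsic sets in order of increasing size. At the step for $S$, apply Lemma 3 to the current representation, with

$$\phi=\theta_S(\tilde p)-\Pi_SQ_S .$$

By (11), this makes $\Pi_SQ_S$ equal to $\theta_S(\tilde p)$. It leaves $Q_{S'}$ unchanged for every earlier $S'$, because $S'$ does not contain $S$. By induction, each $\phi$ and each change in a $Q_A$ is $O(\delta)$ in $C^m$. There are finitely many steps, so all of them are permitted when $\delta$ is small.

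We end with a member of $\mathscr M$ that has the same coordinates as $\tilde p$. By (8), it equals $\tilde p$. The reverse inclusion follows from $\mathscr M\subseteq\mathscr N$. ∎

For finite state spaces, Theorem 4 contains the equality of dimensions proved by Evans (2018). It also shows that every density satisfying Assumption 1 is interior to $\mathscr M$ relative to $\mathscr N$. The next example shows that two natural weakenings of our hypotheses fail.

**Example 3.** Consider $X_1\to X_3\leftarrow U\to X_4\leftarrow X_2$, with $X_1,X_2\in[0,1]$ and $X_3,X_4\in\{-1,1\}$. Let $W(x_1,x_2)$ be the step function of an $\ell\times\ell$ Hadamard matrix. The density

$$p_\lambda=1+\lambda W(x_1,x_2)x_3x_4,\qquad|\lambda|<1,$$

belongs to $\mathscr N$. The functional $\omega(p)=\int Wx_3x_4\,q_{\{3,4\}}\,d\mu$ equals $\lambda$ at $p_\lambda$. On $\mathscr M$ it has the form

$$E\iint W(x_1,x_2)\,a(x_1,U)\,b(x_2,U)\,dx_1dx_2,\qquad |a|,|b|\le1,$$

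which is at most $\ell^{-1/2}$. Letting $\ell$ grow, we see that Theorem 4 fails for the supremum norm, even at the uniform density.

Now let $\ell=2$, with rows $(1,1)$ and $(1,-1)$. Then $\omega\le1/2$ on $\mathscr M$, which is the inequality of Clauser, Horne, Shimony and Holt (1969). The density $p_{1/2}$ belongs to $\mathscr M$: let the step values of $(a,b)$ be $\pm((1,1),(1,0))$ or $\pm((1,-1),(0,1))$, each with probability $1/4$. At $p_{1/2}$ the derivative of $\omega$ vanishes along every curve in $\mathscr M$, but not along $p_\lambda$. So in Theorem 3, Assumption 1 cannot be replaced by positivity of $p$ alone.

## 6. Efficient influence function and efficiency bound

We consider parameters of the form

$$\psi_0(p)=\int g\prod_{S\in\mathscr D}k_{\gamma(S)}[p]\,d\mu, \tag{14}$$

where $g$ is bounded and $\mathscr D$ is a collection of intrinsic sets.

These include the identified causal effects. Let $T$ and $Y$ be disjoint sets of treatments and outcomes. Let $Y^*$ consist of $Y$ and the vertices with a directed path to $Y$ that avoids $T$. The law of $X_Y$ under an intervention on $X_T$ is identified from the graph if and only if all districts $D$ of $Y^*$ are intrinsic, and its density is then $\mu_{Y^*\setminus Y}\prod_Dq_D$ [Shpitser and Pearl (2006), Richardson et al. (2023)]. If the treatment value $a$ is an atom and $f$ is bounded, the interventional mean of $f(X_Y)$ is (14) with $g=f(x_Y)1(x_T=a)/\mu(x_T=a)$.

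By Lemma 2, the derivative of $\psi_0$ along a curve is $E(\tau_0s)$ for a bounded $\tau_0\in L_2^0(p)$. The efficient influence function is the projection of $\tau_0$ onto the tangent space. Its variance is the lower bound for regular estimators; see van der Vaart [(1998), Chapter 25]. The projection can be recovered from $R$ by an identity of the type used by Kerzman and Stein (1978).

**Theorem 5.** *The operator $Z=R+R^*-I$ is invertible on $L_2^0(p)$, with $\|Z^{-1}\|\le1$. In the model $\mathscr N$, the efficient influence function of $\psi_0$ and its variance are*

$$\tau_{\mathrm{eff}}=Z^{-1}R^*\tau_0,\qquad E\tau_{\mathrm{eff}}^2=\min_{u_\gamma\in\mathscr U_\gamma}E\Big(\tau_0-\sum_\gamma u_\gamma\Big)^2 .$$

*Under Assumption 1, the same formulas hold in the model $\mathscr M$.*

**Proof.** The operator $Z$ is self-adjoint. Since $R^2=R$,

$$Z^2=I+(R-R^*)^*(R-R^*)\ge I,$$

which proves the first assertion. Let $\Pi$ be the orthogonal projection onto $\operatorname{ran}R$. Then $R\Pi=\Pi$. Also $\Pi R=R$, so $R^*\Pi=R^*$. Therefore $Z\Pi=R^*$, and $\Pi\tau_0=Z^{-1}R^*\tau_0$. The variance formula, including the attainment of the minimum, follows from Theorem 2. The last assertion follows from Theorem 3. ∎

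## 7. Estimation

In this section we construct an efficient estimator. It does not require fitting a density in either model, and it does not require smoothness of $\tau_{\mathrm{eff}}$.

Assume the $\sigma$-fields on the $\Omega_v$ are countably generated. Choose a sequence of pairs $(\gamma_j,h_j)$, $j\ge1$, with

$$|h_j|\le1,\qquad \mu_{V\setminus\mathrm{fa}(A_{\gamma_j})}h_j=0.$$

Choose them so that, for each chain $\gamma$, the attached $h_j$ span a dense subspace of the null space of $\mu_{V\setminus\mathrm{fa}(A_\gamma)}$ in $L_2(\mu)$. The functionals

$$\psi_j(p)=\int h_jk_{\gamma_j}[p]\,d\mu,\qquad j\ge1,$$

vanish on $\mathscr N$. For $j\ge0$ and any $p\in\mathscr P$, let $\tau_j[p]\in L_2^0(p)$ be the Riesz representation of the derivative of $\psi_j$.

Given $n$ independent observations from $p$, the procedure has four steps. It combines the sample splitting of Schick (1986) with a growing set of moment restrictions, as in Chamberlain (1987).

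*Step 1: Initial estimate.* Split the sample into two halves. From the first half, compute a density estimate $\hat p$ with $1/b\le\hat p\le b$ for a fixed $b$.

*Step 2: One-step estimates.* Let $J=\lceil\log n\rceil$, and let $E_n$ be the average over the second half. Compute

$$\hat\psi_j=\psi_j(\hat p)+E_n\tau_j[\hat p],\qquad 0\le j\le J.$$

*Step 3: Projection.* For $1\le i,j\le J$, let

$$\hat\Sigma_{ij}=\int\tau_i[\hat p]\,\tau_j[\hat p]\,\hat p\,d\mu,\qquad \hat\sigma_j=\int\tau_0[\hat p]\,\tau_j[\hat p]\,\hat p\,d\mu .$$

Put $\hat\beta=(\hat\Sigma+I/J)^{-1}\hat\sigma$, and form $\hat\psi_0-\sum_{j=1}^J\hat\beta_j\hat\psi_j$.

*Step 4: Averaging.* Repeat with the halves exchanged, and let $\hat\psi$ be the average of the two results.

**Theorem 6.** *Suppose $p\in\mathscr N$ and $\|\hat p-p\|_2=O_P(n^{-\kappa})$ for some $\kappa>1/4$. Then $\hat\psi$ is asymptotically linear with influence function $\tau_{\mathrm{eff}}$, and*

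$$\sqrt n\,\{\hat\psi-\psi_0(p)\}\ \xrightarrow{\ \mathcal D\ }\ N\big(0,E\tau_{\mathrm{eff}}^2\big).$$

*It is therefore efficient in $\mathscr N$ and, under Assumption 1, in $\mathscr M$.*

**Proof.** Write $r_n=\|\hat p-p\|_2$ and $\tau_j=\tau_j[p]$, and apply Lemma 2 on the segment joining $\hat p$ to $p$. Its $L_1$ bound for first derivatives shows that $\tau_j$ and $\tau_j[\hat p]$ are bounded uniformly in $j$. Its bound for second derivatives gives, again uniformly in $j$,

$$\|\tau_j[\hat p]-\tau_j\|_2\le Cr_n,\qquad \Big|\psi_j(p)-\psi_j(\hat p)-\int\tau_j[\hat p]\,p\,d\mu\Big|\le Cr_n^2 .$$

Given the first half of the sample, $(E_n-E)(\tau_j[\hat p]-\tau_j)$ has mean zero and standard deviation at most $Cr_n/\sqrt n$. Hence

$$\hat\psi_j-\psi_j(p)=E_n\tau_j+e_j,\qquad \sum_{j=0}^J|e_j|=O_P\big\{J(r_n^2+r_n/\sqrt n)\big\}.$$

Let $\Sigma$, $\sigma$ and $\beta$ be the quantities of Step 3 computed at $p$. The entries of $\hat\Sigma-\Sigma$ and $\hat\sigma-\sigma$ are $O(r_n)$, and both inverse matrices have norm at most $J$. Thus $|\hat\beta|=O(J^2)$ and $|\hat\beta-\beta|=O(J^4r_n)$. Also $\sum_{j\le J}|E_n\tau_j|=O_P(J/\sqrt n)$. Since $\psi_j(p)=0$ for $j\ge1$ and $\kappa>1/4$, the estimate in Step 3 equals

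$$\psi_0(p)+E_n\Big(\tau_0-\sum_{j=1}^J\beta_j\tau_j\Big)+o_P(n^{-1/2}). \tag{15}$$

By Theorem 2, the $\tau_j$ with $j\ge1$ span a dense subspace of $\mathscr T_{\mathscr N}^\perp$. In particular they are orthogonal to $\tau_{\mathrm{eff}}$, so $\beta$ minimizes

$$E\Big(\tau_0-\tau_{\mathrm{eff}}-\sum_{j=1}^J\beta_j\tau_j\Big)^2+|\beta|^2/J .$$

Since $\tau_0-\tau_{\mathrm{eff}}\in\mathscr T_{\mathscr N}^\perp$, comparison with fixed finite linear combinations shows that this minimum tends to zero. By Chebyshev's inequality, the average in (15) is then $E_n\tau_{\mathrm{eff}}+o_P(n^{-1/2})$. Averaging over the two halves completes the proof. ∎

On a product of cubes and finite sets, standard density estimators meet the rate condition when $p$ has Hölder smoothness greater than $d/2$.

## 8. Discussions

We have shown that the constraints of Tian and Pearl account for all the first-order information in a causal graph with hidden variables, for general state spaces. One consequence is that, under Assumption 1, the efficiency bound depends on the hidden structure only through the directed and bidirected edges among the observed variables. Three variables confounded in pairs give the same bound as three variables with a single hidden cause. Likewise, inequality constraints cannot improve a regular estimator at such a point.

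The results have three limits of scope. First, the observed density must be bounded above and below relative to some product measure. This excludes correlated Gaussian variables and structural zeros, for which the operators used here need not be bounded. Second, the hidden state spaces must be unrestricted, because Lemma 3 enlarges them. A model with a fixed number of latent classes can have further equality constraints. Third, the smoothness requirements in Theorems 4 and 6 are sufficient, but we have not shown them to be necessary.
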